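\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\DD}{\mathbb D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\setlist{topsep=4pt,itemsep=3pt}

\title{A Short Proof of Local Linearization, with the Sharp Rate,\\
for the Stochastic Heat Equation with Spatially Rough Noise}
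\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve the stochastic heat equation
$$
\partial_tu=\partial_x^2u+\sigma(u)\dot W,\qquad t>0,\ x\in\R,
$$
with a Lipschitz coefficient $\sigma$ and a Gaussian noise that is white in time and has spatial Hurst index $H\in(1/4,1/2)$. Qian, Tong, Wang and Xiao (arXiv:2610.19535) recently proved, in the weighted setting of Hu and Wang, that a small temporal or spatial increment of $u$ is close in $L^p(\Omega)$ to $\sigma(u)$ times the same increment of the additive solution.

We give a short proof that treats time and space together. It consists of one estimate for a stochastic integral localized at a single scale, followed by a geometric sum over scales. The resulting error is of order $2H$ in the parabolic distance, which improves the known exponents and is optimal. The laws of the iterated logarithm and the exact moduli of continuity follow, with no integrability assumption beyond the one used to construct the solution.
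\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the stochastic heat equation
\begin{equation}\label{eq:SHE}
\partial_tu(t,x)=\partial_x^2u(t,x)+\sigma(u(t,x))\dot W(t,x),
\qquad t>0,\ x\in\R,
\end{equation}
started from $u_0$. Here $\dot W=\partial_t\partial_xW$, the field $W$ is centered Gaussian with
$$
\E[W(t,x)W(s,y)]=\tfrac12(s\wedge t)\bigl(|x|^{2H}+|y|^{2H}-|x-y|^{2H}\bigr),
$$
and $1/4<H<1/2$. In this range the variance of a stochastic integral is governed by a fractional Sobolev seminorm of the integrand. An upper bound on the size of the integrand is therefore not enough to estimate the integral.

Equation \eqref{eq:SHE} was solved for affine $\sigma$ by Balan et al.~\cite{BJQ}, and for sufficiently regular $\sigma$ vanishing at the origin by Hu et al.~\cite{HHLNT}. By passing to a weighted space, Hu and Wang~\cite{HW} constructed weak solutions for every Lipschitz $\sigma$.

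Local linearization is the statement that a small increment of $u$ is nearly $\sigma(u)$ times the corresponding increment of the solution with additive noise. For space--time white noise it goes back to Khoshnevisan et al.~\cite{KSXZ} in time and to Foondun et al.~\cite{FKM} in space. Hu and Lee~\cite{HL} treated joint increments on an interval. Still for white noise, almost sharp errors were found by Hairer and Pardoux~\cite{HP} for $\sigma$ of class $C^5$, and by Khoshnevisan et al.~\cite{KKM} at the initial time for Lipschitz $\sigma$. For rough noise, the temporal statement with $\sigma(0)=0$ is due to Qian et al.~\cite{QWWX}. The work closest to ours is that of Qian, Tong, Wang and Xiao~\cite{QTWX}, who proved both the temporal and the spatial statement in the setting of~\cite{HW}. Our aim is a simpler proof of their theorem.

We use their notation. Let $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/(4t)}$, and let
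$$
U(t,x)=\int_0^t\int_\R G_{t-s}(x-y)\,W(\mathrm ds,\mathrm dy)
$$
be the additive solution. Let $\lambda(x)=c_H(1+x^2)^{H-1}$, normalized to be a probability density. Write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\Delta_h\xi(y)=\xi(y+h)-\xi(y)$, and set
\begin{align*}
\|\xi\|_{L^q_\lambda}&=\Bigl(\int_\R\|\xi(y)\|_q^q\,\lambda(y)\dd y\Bigr)^{1/q},\\
\|u\|_{\mathcal Z^q_{\lambda,T}}&=\sup_{s\le T}\|u(s,\cdot)\|_{L^q_\lambda}
+\sup_{s\le T}\Bigl(\int_\R\|\Delta_hu(s,\cdot)\|_{L^q_\lambda}^2|h|^{2H-2}\dd h\Bigr)^{1/2}.
\end{align*}

\begin{condition}\label{cond:A}
The function $\sigma$ is Lipschitz and $q>2/(4H-1)$. The initial field is $\F_0\otimes\mathcal B(\R)$-measurable with $\|u_0\|_{L^q_\lambda}<\infty$. The field $u$ is a mild solution of \eqref{eq:SHE}, on some filtered probability space, with $\|u\|_{\mathcal Z^q_{\lambda,T}}<\infty$ for every $T>0$.
\end{condition}

The solutions studied in~\cite{QTWX} satisfy these bounds for an exponent $q_0>6/(4H-1)$; see \cite[Theorem~1.5]{HW} for their construction. Because $\lambda$ is a probability density, they satisfy Condition~\ref{cond:A} for every $q\in(2/(4H-1),q_0]$.

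For points $z=(t,x)$ and $z'=(t',x')$, put $\rho(z,z')=|t'-t|^{1/2}+|x'-x|$ and
$$
R(z,z')=u(z')-u(z)-\sigma(u(z))\,[U(z')-U(z)].
$$

\begin{theorem}\label{thm:main}
Under Condition~\ref{cond:A}, let $0<T_0<T<\infty$ and $1\le p<q$. There is $C<\infty$ such that
\begin{equation}\label{eq:main}
\lambda(x)^{1/q}\|R(z,z')\|_p\le C\rho(z,z')^{2H}
\end{equation}
for all $z,z'\in[T_0,T]\times\R$ with $\rho(z,z')\le1$. In particular, uniformly in $t\in[T_0,T]$, $x\in\R$ and $|\e|\le1\wedge(T_0/2)$,
\begin{itemize}
\item[(i)] $\lambda(x)^{1/q}\|R((t,x),(t+\e,x))\|_p\le C|\e|^{H}$;
\item[(ii)] $\lambda(x)^{1/q}\|R((t,x),(t,x+\e))\|_p\le C|\e|^{2H}$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem~1.1]{QTWX}. That theorem assumes $p\le q/2$ and
$$
q>q_H:=\max\Bigl\{\frac{6}{4H-1},\frac{4(1-H)}{1-2H}\Bigr\}.
$$
It gives (i) with exponents $H/2+\delta$, $\delta<\delta_t(q)$, and (ii) with exponents $H+\delta$, $\delta<\delta_x^*$, where the explicit thresholds satisfy $\delta_t(q)<1/4-H/2$ and $\delta_x^*\le1/2-H$. Its exponents are thus below $1/4$ and $1/2$, whereas $H>1/4$ and $2H>1/2$. Remark~\ref{rem:sharp} shows that $H$ and $2H$ cannot be increased.

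The proof in~\cite{QTWX} is carried out separately in time and in space. Each part cuts the stochastic convolution at an intermediate time, which is optimized at the end. It relies on pointwise moment bounds drawn from~\cite{HW}, on a stochastic Fubini argument, and on seven lemmas about weighted fractional differences of the heat kernel. Two changes remove the need for all of these.

First, we cut the heat kernel into dyadic pieces and freeze the coefficient separately on each piece. All pieces are rescaled copies of one smooth function, and it no longer matters in which direction the increment is taken. Second, on a piece of width $\ell$ we apply the product rule for $\Delta_h$ only when $|h|\le\ell$, and use the triangle inequality for larger shifts. The slowly decaying tail of the fractional difference of the kernel then never appears, and the weight is absorbed by exponential decay.

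The individual devices are not new. Freezing the coefficient at an earlier time is the idea of \cite{KSXZ,FKM}. Summing over dyadic pieces of the kernel is the usual proof of Schauder estimates, as in \cite[Section~5]{Hairer} and~\cite{BCZ}. Comparing an It\^o integral with its frozen version on localized test functions is familiar from~\cite{HP} and \cite[Section~6.2]{Kern}. Separating small and large shifts is routine for fractional Sobolev norms. Our contribution is to combine them into a direct argument for rough noise. From the literature on \eqref{eq:SHE}, the proof of Theorem~\ref{thm:main} uses only the stochastic integral and its Burkholder--Davis--Gundy inequality.

The sharp rate also shortens the passage to sample paths. Let $v$ be the restriction of $u$ to a fixed line, with constants $\kappa$ and $\gamma$ as follows:
\begin{equation}\label{eq:lines}
\begin{array}{lll}
v=u(t,\cdot)\ \text{on }\R\ \ (t>0),&\quad\kappa=H,&\quad\gamma=2^{-1/2};\\[3pt]
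v=u(\cdot,x)\ \text{on }(0,\infty),&\quad\kappa=H/2,&\quad\gamma=[\Gamma(2H)/\Gamma(H)]^{1/2}.
\end{array}
\end{equation}
For a standard fractional Brownian motion (fBm) $B$ of index $\kappa$, let
$$
b_\kappa=-\lim_{\e\downarrow0}\e^{1/\kappa}\log\PP\Bigl\{\sup_{[0,1]}|B|\le\e\Bigr\}\in(0,\infty)
$$
be the small-ball constant~\cite{LL}. In the next two statements $u$ is taken continuous on $(0,\infty)\times\R$.

\begin{proposition}\label{prop:LIL}
Let Condition~\ref{cond:A} hold with $q>3/H$. In either case of \eqref{eq:lines}, and for each fixed $a$ in the domain of $v$, almost surely
\begin{align*}
\limsup_{h\downarrow0}\frac{v(a+h)-v(a)}{h^\kappa\sqrt{2\log\log(1/h)}}&=\gamma\,|\sigma(v(a))|,\\
\liminf_{r\downarrow0}\sup_{0\le h\le r}\frac{|v(a+h)-v(a)|}{(r/\log\log(1/r))^\kappa}&=\gamma\, b_\kappa^\kappa\,|\sigma(v(a))|.
\end{align*}
\end{proposition}

\begin{theorem}\label{thm:moduli}
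Under the same assumptions, almost surely, for all nondegenerate compact intervals $J$ in the domain of $v$,
$$
\lim_{r\downarrow0}\sup_{\substack{a,a'\in J\\|a'-a|\le r}}\frac{|v(a')-v(a)|}{r^\kappa\sqrt{2\log(1/r)}}=\gamma\max_{a\in J}|\sigma(v(a))|.
$$
\end{theorem}

These are Proposition~1.2 and Theorem~1.3 of~\cite{QTWX}, where they are proved for $q_0>q_H$ under further lower bounds on $q_0$. Since $6/(4H-1)>3/H$, those restrictions can be dropped.

Section~\ref{sec:prelim} contains the one-scale estimate, the summation over scales, and a first H\"older bound. Theorem~\ref{thm:main} is proved in Section~\ref{sec:lin}, and its sample-path consequences in Section~\ref{sec:osc}. The Appendix verifies the elementary bounds on the heat kernel that we use.

\section{Weighted setting and basic estimates}\label{sec:prelim}

\subsection{The stochastic integral and the weight}

The filtration $(\F_t)$ satisfies the usual conditions. Relative to it, $W$ is a cylindrical Wiener process on the completion $\mathcal H$ of $C_c^\infty(\R)$ under the norm
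\begin{equation}\label{eq:norm}
\|\xi\|_{\mathcal H}^2=c_{1,1}\int_\R|\widehat\xi(\eta)|^2|\eta|^{1-2H}\dd\eta
=H(\tfrac12-H)\int_{\R^2}|\Delta_h\xi(y)|^2|h|^{2H-2}\dd y\dd h,
\end{equation}
where $c_{1,1}=\Gamma(2H+1)\sin(\pi H)/(2\pi)$. Every $\xi\in L^2(\R)$ for which these integrals are finite belongs to $\mathcal H$.

Let $\Lambda_H$ be the space of predictable fields $g$ with $\E\int\|g(s)\|_{\mathcal H}^2\dd s<\infty$. The stochastic integral, written $W(g)$, is an isometry from $\Lambda_H$ into $L^2(\Omega)$ \cite[Proposition~2.3]{HHLNT}. For $p\ge2$ it satisfies \cite[Proposition~3.2]{HHLNT}
\begin{equation}\label{eq:BDG}
\|W(g)\|_p^2\le C_{p,H}\int_0^\infty\int_{\R^2}\|\Delta_hg(s,y)\|_p^2\,|h|^{2H-2}\dd y\dd h\dd s,
\end{equation}
which is the Burkholder--Davis--Gundy inequality followed by Minkowski's inequality. If $g\in\Lambda_H$ is deterministic and vanishes for $s\le\tau$, and $X\in L^2(\Omega)$ is $\F_\tau$-measurable, then $W(Xg)=XW(g)$.

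For $z=(t,x)$ put
$$
f=\sigma(u),\qquad G^z(s,y)=G_{t-s}(x-y)\mathbf 1_{\{0\le s<t\}},\qquad I(z)=(G_t*u_0)(x).
$$
Then $U(z)=W(G^z)$. To say that $u$ is a mild solution means that $u$ is adapted and that, for every $z$, one has $fG^z\in\Lambda_H$ and
\begin{equation}\label{eq:mild}
u(z)=I(z)+W(fG^z)\quad\text{a.s.}
\end{equation}
In particular $f$ is predictable. Since $\sigma$ is Lipschitz, $\|f\|_{\mathcal Z^q_{\lambda,T}}<\infty$.

Fix $0<T_0<T$ and set $L=1+4\sqrt T$. Constants $C$ may depend on $H,\sigma,T_0,T$, the exponents, and the norms in Condition~\ref{cond:A}. They never depend on points or scales. Put
$$
w=\lambda^{-1/q},\qquad \nu_\ell(y)=\ell^{-1}e^{-|y|/\ell}.
$$
The inequality $1+y^2\le2(1+x^2)(1+|y-x|^2)$ gives $\lambda(x)\le2(1+|y-x|)^2\lambda(y)$. As $q>2$, it follows that
\begin{equation}\label{eq:w}
w(y)\le2(1+|y-x|)\,w(x).
\end{equation}
It also follows that $\nu_\ell(y-x)\le C\ell^{-1}\lambda(y)/\lambda(x)$ for $\ell\le L$. Since $\nu_\ell$ has mass $2$, Jensen's inequality yields, for every random function $\xi$ on $\R$,
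\begin{equation}\label{eq:jensen}
\int_\R\|\xi(y)\|_q^j\,\nu_\ell(y-x)\dd y\le C\bigl(\ell^{-1/q}w(x)\|\xi\|_{L^q_\lambda}\bigr)^j,
\qquad j=1,2,\quad \ell\le L.
\end{equation}

\subsection{One scale, and the sum over scales}

\begin{definition}
Let $z=(t,x)\in[0,T]\times\R$ and $0<\ell\le L$. A \emph{bump of scale $\ell$ at $z$} is a deterministic Borel function $\phi$ on $[0,T]\times\R$, of class $C^1$ in space, such that
$$
|\phi(s,y)|+\ell\,|\partial_y\phi(s,y)|\le\mathbf 1_{\{|s-t|<\ell^2\}}\,\nu_\ell(y-x).
$$
It is extended by zero to $s>T$.
\end{definition}

\begin{lemma}\label{lem:scale}
Let $\phi$ be a bump of scale $\ell$ at $(t,x)$, let $F$ be predictable, and let $p\ge2$. Then
\begin{equation}\label{eq:scale}
\|W(F\phi)\|_p^2\le C\sup_s\int_\R\Bigl(\ell^{2H}\|F(s,y)\|_p^2
+\ell\int_{|h|\le\ell}\|\Delta_hF(s,y)\|_p^2|h|^{2H-2}\dd h\Bigr)\nu_\ell(y-x)\dd y,
\end{equation}
provided the right side is finite. The supremum is over $s\in[0,T]$ with $|s-t|<\ell^2$. Consequently, for every $m<\infty$,
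\begin{equation}\label{eq:crude}
\|W(\phi)\|_m\le C\ell^H,\qquad \|W(f\phi)\|_q\le Cw(x)\,\ell^{H-1/q}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $s$, omit it from the notation, and write $g=F\phi$ and $\nu(y)=\nu_\ell(y-x)$. For large shifts, the triangle inequality and translation invariance give
$$
\int_{|h|>\ell}\int_\R\|\Delta_hg(y)\|_p^2|h|^{2H-2}\dd y\dd h
\le C\ell^{2H-1}\int_\R\|F(y)\|_p^2\,\nu(y)^2\dd y.
$$
For $|h|\le\ell$ we have $\nu(y+h)\le e\,\nu(y)$, so
$$
\|\Delta_hg(y)\|_p=\|\phi(y+h)\Delta_hF(y)+F(y)\Delta_h\phi(y)\|_p
\le e\,\nu(y)\Bigl(\|\Delta_hF(y)\|_p+\frac{|h|}{\ell}\|F(y)\|_p\Bigr).
$$
Moreover $\int_{|h|\le\ell}(h/\ell)^2|h|^{2H-2}\dd h=C\ell^{2H-1}$. Now use $\nu^2\le\nu/\ell$ and integrate over a time interval of length at most $2\ell^2$. This shows that $g\in\Lambda_H$, and \eqref{eq:scale} follows from \eqref{eq:BDG}.

The choice $F=1$ gives the first bound in \eqref{eq:crude}. For the second, take $F=f$ and $p=q$, and apply \eqref{eq:jensen} to $f(s,\cdot)$ and to $\Delta_hf(s,\cdot)$. The right side of \eqref{eq:scale} is then at most
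$$
C\ell^{-2/q}w(x)^2(\ell^{2H}+\ell)\|f\|_{\mathcal Z^q_{\lambda,T}}^2,
$$
and $\ell\le C\ell^{2H}$.
\end{proof}

Choose a smooth $\chi\ge0$, supported in $[1/16,1/2]$, with $\sum_{k\in\mathbb Z}\chi(4^kr)=1$ for $r>0$. Let $\DD=\{2^k:k\in\mathbb Z,\ 2^k\le L\}$. For $z=(t,x)\in[0,T]\times\R$ define
$$
K_\ell^z(s,y)=\chi\Bigl(\frac{t-s}{\ell^2}\Bigr)G^z(s,y),\qquad \ell\in\DD.
$$
The partial sums of $\sum_{\ell\in\DD}K^z_\ell$ equal $G^z$ times functions of $s$ alone, and these functions increase to $1$ on $[0,t)$. By the isometry and dominated convergence,
\begin{equation}\label{eq:series}
W(fG^z)=\sum_{\ell\in\DD}W(fK_\ell^z),\qquad W(G^z)=\sum_{\ell\in\DD}W(K_\ell^z)\qquad\text{in }L^2(\Omega).
\end{equation}
Up to a fixed constant factor, $K_\ell^z$ is a bump of scale $\ell$ at $z$. When $\rho=\rho(z,z')\le\ell/2$, the difference $K_\ell^{z'}-K_\ell^z$ is $C\rho/\ell$ times such a bump. Both facts are checked in Lemma~\ref{lem:kernel}.

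\begin{lemma}\label{lem:sum}
Let $z,z'\in[0,T]\times\R$ and $\rho=\rho(z,z')>0$. Let $\Phi(g)=X_1W(fg)+X_2W(g)$, where $X_1,X_2$ are arbitrary random variables. Let $p\ge1$, $a>0$, $b\ge0$ and $a+b<1$. Suppose that
$$
\|\Phi(\phi)\|_p\le M\ell^a(\ell+\rho)^b
$$
for every $\ell\le L$ and every bump $\phi$ of scale $\ell$ at $z$ or at $z'$. Then
$$
\|\Phi(G^{z'}-G^z)\|_p\le CM\rho^{a+b}.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:series}, $\Phi(G^{z'}-G^z)=\sum_{\ell\in\DD}\Phi(K_\ell^{z'}-K_\ell^z)$ in probability. By Fatou's lemma, the norm of the sum is at most the sum of the norms. Estimate $K_\ell^{z'}$ and $K_\ell^z$ separately when $\ell<2\rho$, and estimate their difference when $\ell\ge2\rho$. This gives two geometric series:
$$
\|\Phi(G^{z'}-G^z)\|_p\le CM\Bigl(\sum_{\ell\in\DD,\ \ell<2\rho}\ell^a\rho^b
+\sum_{\ell\in\DD,\ \ell\ge2\rho}\frac\rho\ell\,\ell^{a+b}\Bigr)\le CM\rho^{a+b}.\qedhere
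$$
\end{proof}

\subsection{A first H\"older bound}

We say that $\mathrm H(\alpha,p)$ holds if, for all $0<T_0<T$, there is $C$ such that
$$
\|u(z')-u(z)\|_p\le Cw(x)\rho(z,z')^\alpha
\qquad\text{for }z,z'\in[T_0,T]\times\R,\ \ \rho(z,z')\le1.
$$

\begin{proposition}\label{prop:holder}
Property $\mathrm H(H-1/q,q)$ holds. Moreover, for $z,z'\in[T_0,T]\times\R$ and $m<\infty$,
\begin{equation}\label{eq:point}
\|f(z)\|_q\le Cw(x),\qquad \|U(z')-U(z)\|_m\le C\rho(z,z')^H.
\end{equation}
\end{proposition}

\begin{proof}
Write $\rho=\rho(z,z')$. Lemma~\ref{lem:kernel}(iii), Minkowski's inequality, and \eqref{eq:jensen} with $\ell=j=1$ give
\begin{equation}\label{eq:initial}
\|I(z)\|_q\le Cw(x),\qquad \|I(z')-I(z)\|_q\le Cw(x)\rho\quad\text{if }\rho\le1.
\end{equation}
Note that $H-1/q>1/2-H>0$. By \eqref{eq:series} and \eqref{eq:crude},
$$
\|W(fG^z)\|_q\le Cw(x)\sum_{\ell\in\DD}\ell^{H-1/q}\le Cw(x).
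$$
Hence $\|u(z)\|_q\le Cw(x)$. The bound on $f$ follows, since $w$ is bounded below.

If $\rho\le1$, then $w(x')\le4w(x)$. So \eqref{eq:crude} allows us to apply Lemma~\ref{lem:sum} to $\Phi(g)=W(fg)$, with $a=H-1/q$, $b=0$ and $M=Cw(x)$. Together with \eqref{eq:mild} and \eqref{eq:initial}, this proves $\mathrm H(H-1/q,q)$. The same lemma with $\Phi=W$, $a=H$ and $b=0$ gives the bound on $U$.
\end{proof}

\section{Local linearization in time and space}\label{sec:lin}

\subsection{Freezing the coefficient at one scale}

\begin{lemma}\label{lem:freeze}
Suppose that $\mathrm H(\alpha,p_1)$ holds, where $1/2-H<\alpha\le H$ and $p_1\le q$, and let $2\le p<p_1$. Let $z,z'\in[T_0,T]\times\R$ with $\rho=\rho(z,z')\le1$. Then every bump $\phi$ of scale $\ell$ at $z$ or at $z'$ satisfies
\begin{equation}\label{eq:freeze}
\|W(f\phi)-f(z)W(\phi)\|_p\le Cw(x)\,\ell^H(\ell+\rho)^\alpha.
\end{equation}
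\end{lemma}

\begin{proof}
Let $z_1=(t_1,x_1)\in\{z,z'\}$ be the center of $\phi$, so that $w(x_1)\le4w(x)$. Define $m<\infty$ by $1/p=1/p_1+1/m$, and put $\ell_0=1\wedge\sqrt{T_0/2}$.

If $\ell>\ell_0$, then \eqref{eq:crude}, \eqref{eq:point} and H\"older's inequality bound each of $\|W(f\phi)\|_p$ and $\|f(z)W(\phi)\|_p$ by $Cw(x)$. This gives \eqref{eq:freeze} in that case.

Let $\ell\le\ell_0$. For all $\zeta=(s,y)$ and $\zeta'$ in $[T_0/2,T]\times\R$,
\begin{equation}\label{eq:global}
\|f(\zeta')-f(\zeta)\|_{p_1}\le Cw(y)\bigl(\rho(\zeta,\zeta')^\alpha+\rho(\zeta,\zeta')\bigr).
\end{equation}
Indeed, this follows from $\mathrm H(\alpha,p_1)$ when $\rho(\zeta,\zeta')\le1$, and from \eqref{eq:point} and \eqref{eq:w} otherwise.

We freeze at the point $z_*=(t_1-\ell^2,x_1)$, which lies in $[T_0/2,T]\times\R$. The field
$$
F(s,y)=[f(s,y)-f(z_*)]\,\mathbf 1_{\{s>t_1-\ell^2\}}
$$
is predictable, and $\phi$ vanishes for $s\le t_1-\ell^2$. Therefore
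\begin{equation}\label{eq:split}
W(f\phi)-f(z)W(\phi)=W(F\phi)+[f(z_*)-f(z)]\,W(\phi).
\end{equation}
Since $\rho(z,z_*)\le\ell+\rho\le2$, the last term has $L^p$ norm at most
$$
\|f(z_*)-f(z)\|_{p_1}\|W(\phi)\|_m\le Cw(x)(\ell+\rho)^\alpha\ell^H.
$$

To bound $W(F\phi)$, put $\psi(y)=1+|y-x_1|/\ell$, and let $s\le T$ with $|s-t_1|<\ell^2$. Then $\rho(z_*,(s,y))\le2\ell\psi(y)$, and $w(y)\le Cw(x)\psi(y)$ by \eqref{eq:w}. As $\ell\le1$, \eqref{eq:global} gives
$$
\|F(s,y)\|_p\le Cw(x)\psi(y)\,\ell^\alpha,\qquad
\|\Delta_hF(s,y)\|_p\le Cw(x)\psi(y)\,|h|^\alpha\quad(|h|\le\ell).
$$
The integral $\int\psi(y)^2\nu_\ell(y-x_1)\dd y$ is an absolute constant. Hence Lemma~\ref{lem:scale} yields
$$
\|W(F\phi)\|_p^2\le Cw(x)^2\Bigl(\ell^{2H+2\alpha}+\ell\int_{|h|\le\ell}|h|^{2\alpha+2H-2}\dd h\Bigr)
\le Cw(x)^2\ell^{2H+2\alpha},
$$
where the integral converges because $\alpha>1/2-H$. Inserting both bounds in \eqref{eq:split} proves \eqref{eq:freeze}.
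\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Since $q>2$, we may assume $p\ge2$. Let $0<\rho=\rho(z,z')\le1$ and put $\Phi(g)=W(fg)-f(z)W(g)$. By \eqref{eq:mild},
$$
R(z,z')=I(z')-I(z)+\Phi(G^{z'}-G^z).
$$
Under the hypothesis of Lemma~\ref{lem:freeze}, Lemma~\ref{lem:sum} applies with $a=H$ and $b=\alpha$, because $H+\alpha\le2H<1$. With \eqref{eq:initial}, we obtain for $1/2-H<\alpha\le H$ and $2\le p<p_1\le q$ the implication
\begin{equation}\label{eq:implication}
\mathrm H(\alpha,p_1)\quad\Longrightarrow\quad\|R(z,z')\|_p\le Cw(x)\rho^{H+\alpha}.
\end{equation}

We use it twice. By Proposition~\ref{prop:holder} and the inequality $H-1/q>1/2-H$,
\begin{equation}\label{eq:firstpass}
\|R(z,z')\|_{p_1}\le Cw(x)\rho^{2H-1/q}\qquad\text{for all }2\le p_1<q.
\end{equation}
Let $1/p_1=1/q+1/m$. Then \eqref{eq:firstpass} and \eqref{eq:point} give
$$
\|u(z')-u(z)\|_{p_1}\le\|R(z,z')\|_{p_1}+\|f(z)\|_q\|U(z')-U(z)\|_m\le Cw(x)\rho^H.
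$$
Since $T_0$ and $T$ are arbitrary, $\mathrm H(H,p_1)$ holds for every $p_1<q$. Choosing $p_1\in(p,q)$ and $\alpha=H$ in \eqref{eq:implication} proves \eqref{eq:main}. Statements (i) and (ii) are special cases of \eqref{eq:main} on the time interval $[T_0/2,T+1]$.
\end{proof}

The first pass \eqref{eq:firstpass} already implies \cite[Theorem~1.1]{QTWX}, since $2H-1/q>1/2$. The second is needed only for the optimal exponent.

\begin{remark}[Optimality]\label{rem:sharp}
Take $\sigma(u)=u$ and $u_0\equiv1$. Then $\E u\equiv1$, and the isometry gives $\E[u(z)W(g)]=\E[U(z)W(g)]$ for deterministic $g$. Hence
$$
\E R(z,z')=-\E\bigl[U(z)(U(z')-U(z))\bigr]
=\tfrac12\E|U(z')-U(z)|^2-\tfrac12\bigl(\E U(z')^2-\E U(z)^2\bigr).
$$
By \eqref{eq:norm}, $\E U(t,x)^2$ is a positive constant times $t^H$, so the last bracket is $O(|t'-t|)$ at a fixed $t>0$. For a time step $\e>0$, the noise on $[t,t+\e]$ alone contributes $c\e^H$ to the variance of the increment. For a space step $0<\e\le1$, that variance is
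$$
c_{1,1}\int_\R(1-e^{-2t\eta^2})(1-\cos\e\eta)|\eta|^{-1-2H}\dd\eta\ge c\,\e^{2H}.
$$
Thus, for small $\e$, $\|R\|_1$ is at least a positive multiple of $\e^H$ in case (i) and of $\e^{2H}$ in case (ii).
\end{remark}

\section{Exact oscillations}\label{sec:osc}

Throughout this section $q>3/H$.

\subsection{Pathwise bound for the remainder}

We use Kolmogorov's theorem in the following form. Let $Q$ be a translate of $[0,2r^2]\times[0,2r]$ and let $p>3/H$. If $\|X(z')-X(z)\|_p\le M\rho(z,z')^H$ on $Q$, then $X$ has a continuous modification, whose oscillation $\osc_QX=\sup_QX-\inf_QX$ satisfies
\begin{equation}\label{eq:kolmogorov}
\|\osc_QX\|_p\le C_{p,H}Mr^H.
\end{equation}
For $r=1$ see \cite[Theorem~1.4.1]{Kunita} or \cite[Appendix~C]{Khosh}; the general case follows by parabolic rescaling. Since $\mathrm H(H,p)$ holds for all $p<q$, we may take $u$ and $U$ continuous on $(0,\infty)\times\R$.

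The next lemma is a variant of the Kolmogorov criterion for rough paths \cite[Theorem~3.1]{FH}.

\begin{lemma}\label{lem:pathwise}
Let $0<\theta<2H-3/q$. Almost surely, for every compact $D\subset(0,\infty)\times\R$,
$$
\sup\{|R(z,z')|:z,z'\in D,\ \rho(z,z')\le r\}=O(r^\theta)\qquad\text{as }r\downarrow0.
$$
\end{lemma}

\begin{proof}
By exhaustion it is enough to treat one rectangle $D$. Choose $3/H<p<p_1<q$ with $(2H-\theta)p>3$, and let $1/p=1/p_1+1/m$.

For small $r=2^{-n}$, consider the boxes $Q=z_Q+[0,2r^2]\times[0,2r]$ that meet $D$, with $z_Q\in r^2\mathbb Z\times r\mathbb Z$. There are $O(r^{-3})$ of them, and they lie in a fixed compact subset of $(0,\infty)\times\R$. Any two points of $D$ at distance at most $r$ lie in a common box.

On $Q$ put $X_Q=u-f(z_Q)U$. Then
\begin{equation}\label{eq:XQ}
X_Q(z')-X_Q(z)=R(z,z')+[f(z)-f(z_Q)]\,[U(z')-U(z)].
\end{equation}
By Theorem~\ref{thm:main}, $\mathrm H(H,p_1)$ and \eqref{eq:point}, this has $L^p$ norm at most $Cr^H\rho(z,z')^H$. Apply \eqref{eq:kolmogorov} to $X_Q$, $f$ and $U$, with exponents $p$, $p_1$ and $m$ respectively. Using \eqref{eq:XQ} again, we get
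$$
\Bigl\|\sup_{Q\times Q}|R|\Bigr\|_p\le\|\osc_QX_Q\|_p+\|\osc_Qf\|_{p_1}\|\osc_QU\|_m\le Cr^{2H}.
$$
Hence the probability that $\sup_{Q\times Q}|R|>r^\theta$ for some box is at most $Cr^{(2H-\theta)p-3}$. This is summable over $r=2^{-n}$. The Borel--Cantelli lemma and monotonicity in $r$ finish the proof.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:LIL} and Theorem~\ref{thm:moduli}}

From here on we follow \cite[Section~5]{QTWX}. Two known Gaussian facts are needed.
\begin{itemize}
\item[(G1)] In either case of \eqref{eq:lines}, the restriction of $U$ to the line equals $\gamma B+S$, possibly on an enlarged probability space. Here $B$ is a standard fBm of index $\kappa$, and $S$ has $C^\infty$ paths on the domain of $v$. See \cite[Theorem~1]{WZ} and \cite[Lemma~6.1]{QWWX}.
\item[(G2)] For each fixed $a$ and each fixed nondegenerate compact interval $J$, the three limits in Proposition~\ref{prop:LIL} and Theorem~\ref{thm:moduli}, with $B$ in place of $v$, equal $1$, $b_\kappa^\kappa$ and $1$ almost surely. See \cite[Section~7]{LS} and \cite[Theorem~3.3]{MR}.
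\end{itemize}
Because $q>3/H$, Lemma~\ref{lem:pathwise} applies with some $\theta>H$. Put $\kappa'=\theta\kappa/H\in(\kappa,1)$. By (G1), almost surely,
\begin{equation}\label{eq:expansion}
v(a')-v(a)=\gamma\,\sigma(v(a))\,[B(a')-B(a)]+O(|a'-a|^{\kappa'}),
\end{equation}
uniformly on every compact interval. The error term is negligible against each of the three normalizations.

\begin{proof}[Proof of Proposition~\ref{prop:LIL}]
Insert (G2) in \eqref{eq:expansion}. For the first limit, use (G2) for $B$ on the event $\sigma(v(a))\ge0$ and for $-B$ on its complement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
Work on an event of probability one on which \eqref{eq:expansion} holds and the modulus in (G2) holds for all intervals with rational endpoints. Given $J$, let $M=\max_J|\sigma(v)|$. Enclosing $J$ in a rational interval shows that the upper limit is at most $\gamma M$.

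If $0\le M'<M$, continuity provides a nondegenerate rational interval $J'\subset J$ on which $|\sigma(v)|\ge M'$. Restricting the supremum to $J'$ shows that the lower limit is at least $\gamma M'$. Let $M'\uparrow M$. If $M=0$, the upper bound suffices.
\end{proof}

\appendix
\section{Elementary heat-kernel bounds}

\begin{lemma}\label{lem:kernel}
Let $z,z'\in[0,T]\times\R$, $\rho=\rho(z,z')$ and $\ell\in\DD$. There is a constant $A$, depending only on $\chi$, such that:
\begin{itemize}
\item[(i)] $K_\ell^z$ is $A$ times a bump of scale $\ell$ at $z$;
\item[(ii)] if $\rho\le\ell/2$, then $K_\ell^{z'}-K_\ell^z$ is $A\rho/\ell$ times a bump of scale $\ell$ at $z$.
\end{itemize}
In addition:
\begin{itemize}
\item[(iii)] if $t,t'\ge T_0$ and $\rho\le1$, then for all $y\in\R$,
$$
G_t(x-y)\le C\nu_1(y-x),\qquad |G_{t'}(x'-y)-G_t(x-y)|\le C\rho\,\nu_1(y-x).
$$
\end{itemize}
\end{lemma}

\begin{proof}
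The function $K(r,\eta)=\chi(r)G_r(\eta)$, extended by zero to $r\le0$, is smooth on $\R^2$ and vanishes unless $1/16\le r\le1/2$. It is bounded by $Ce^{-|\eta|}$, and so are its derivatives of order at most two. For $s\ge0$,
$$
K_\ell^z(s,y)=\ell^{-1}K\Bigl(\frac{t-s}{\ell^2},\frac{x-y}{\ell}\Bigr),
$$
which gives (i).

Replacing $z$ by $z'$ moves the first argument by at most $(\rho/\ell)^2\le1/4$ and the second by at most $\rho/\ell\le1/2$. Both kernels therefore vanish unless $|s-t|\le3\ell^2/4$. The mean value theorem, applied to $K$ and $\partial_\eta K$, gives (ii).

Finally, $G_r(\eta)$ and its first derivatives are bounded by $Ce^{-|\eta|}$ for $r\in[T_0,T]$. Since $|t'-t|+|x'-x|\le\rho$ when $\rho\le1$, the mean value theorem gives (iii).
\end{proof}

\end{document}
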